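\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Ot}{\widetilde{O}(1)}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bo}{{\boldsymbol{\omega}}}

\title{Polynomial bounds for approximate quadratic varieties,\\ and approximate varieties of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

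\begin{document}
\maketitle

\begin{abstract}
Let $V\subseteq\F_p^n$ be a Fourier-uniform set of density $\delta$ in which additive cubes have density at least $c\delta^7$. Confirming a conjecture of Gowers, Mili\'cevi\'c showed for odd $p$ that a positive proportion of $V$ lies in a quadratic variety of comparable size. We prove this with bounds that are polynomial in $c$, for every prime $p$, assuming only that $\|\id_V-\delta\|_{\U^2}\le\delta^D$ for an absolute constant $D$. Both polynomial dependencies are necessary.

We also prove the corresponding structure theorem for varieties of every degree $k$ and in every characteristic, with quasipolynomial bounds when $p\ge k+2$. The proof is a reduction, with polynomial losses, to the inverse theorems for the norms $\U^3,\dots,\U^{k+2}$.
\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime and $G$ is a finite-dimensional vector space over $\F_p$. The model for our results is the description of sets with many additive quadruples. Its polynomial form follows from the Balog--Szemer\'edi--Gowers theorem \cite{BS,Gow98} and the proof of Marton's conjecture by Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2}.

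\begin{theorem}\label{pfr}
Suppose that a non-empty set $P\subseteq G$ contains at least $\alpha|P|^3$ solutions of $x_1+x_2=x_3+x_4$. Then there is a coset $t+W$ of a subspace with $|W|\le|P|$ and $|P\cap(t+W)|\ge(\alpha/2)^{O_p(1)}|P|$.
\end{theorem}

We study the analogue in which cosets are replaced by \emph{varieties of degree $k$}, that is, common zero sets of any number of polynomials $G\to\F_p$ of degree at most $k$. For $x\in G$ and $\bt\in G^j$, the tuple $(x+\omega\cdot\bt)_{\omega\in\{0,1\}^j}$ is a \emph{$j$-cube}. We count cubes by their parameters $(x,\bt)$. Writing $\partial_tg(x)=g(x+t)\overline{g(x)}$ and $\partial_\bt=\partial_{t_1}\cdots\partial_{t_j}$, the uniformity norms \cite{Gow01} are given by $\|g\|_{\U^j}^{2^j}=\E_{x,\bt}\partial_\bt g(x)$.

If all but one of the vertices of a $(k+1)$-cube lie in a variety of degree $k$, then so does the last one. A quasirandom variety of density $\delta$ therefore has $\delta^{-1}$ times as many $(k+1)$-cubes as a random set. This count alone does not detect varieties, as an example based on Sidon sets in \cite{M23} shows, so structure of lower order has to be excluded. For $k=2$ the next definition is due to Gowers (see \cite{M23}).

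\begin{defin}
A set $V\subseteq G$ is a \emph{$(c,\delta,\varepsilon)$-approximate variety of degree $k$} if it has density $\delta$, satisfies $\|\id_V-\delta\|_{\U^k}\le\varepsilon$, and contains at least $c\,\delta^{2^{k+1}-1}|G|^{k+2}$ cubes of dimension $k+1$. When $k=2$ we speak of an \emph{approximate quadratic variety}.
\end{defin}

Gowers conjectured that an approximate quadratic variety has a large intersection with an exact one of comparable size. This was proved by Mili\'cevi\'c.

\begin{theorem}[Mili\'cevi\'c \cite{M23}]\label{old}
Let $p\ge3$ and let $V$ be a $(c,\delta,\varepsilon)$-approximate quadratic variety. For some $K=\exp(\log^{O(1)}(O_p(c^{-1})))$, if $\varepsilon\le(\delta/2)^K$, then there is a quadratic variety $Q$ with $|Q|\le e^K|V|$ and $|Q\cap V|\ge e^{-K}|V|$.
\end{theorem}

The inverse theory behind this result has advanced since. Mili\'cevi\'c obtained quasipolynomial bounds for the $\U^4$ norm \cite{M24} and then for all norms in high characteristic \cite{M26}, and Green and Peluse obtained polynomial bounds for the $\U^4$ norm \cite{GP}. Inserting these results into the argument of \cite{M23} improves Theorem~\ref{old}, but two obstacles remain. That argument relies on a Bogolyubov--Ruzsa lemma with quasipolynomial bounds, and its regularization step makes the exponent of $\delta$ grow with $c^{-1}$. Our main result removes both losses and the restriction on $p$.

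\begin{theorem}\label{mainquad}
There is an absolute constant $D$ such that the following holds for every prime $p$. Let $V\subseteq G$ be a $(c,\delta,\varepsilon)$-approximate quadratic variety with $0<c\le1/2$ and $\varepsilon\le\delta^D$. Then there is a quadratic variety $Q$ such that
\[|Q|\le c^{-O_p(1)}|V|\qquad\text{and}\qquad|Q\cap V|\ge c^{O_p(1)}|V|.\]
\end{theorem}

Ordinary polynomials suffice here even when $p=2$, although \cite{M23} anticipated a need for non-classical ones. Subsection~\ref{examples} shows that the theorem is optimal up to the values of the exponents.

The proof works in every degree, and for subsets of uniform sets. Put $\Delta_tF(x)=F(x+t)-F(x)$ and $\Delta_\bt=\Delta_{t_1}\cdots\Delta_{t_j}$. A map between abelian groups is a \emph{polynomial of degree at most $k$} if all its $(k+1)$-fold derivatives vanish. For maps $G\to\F_p$ this is the usual notion. A \emph{non-classical variety of degree $k$} is a common zero set of such polynomials $G\to\mathbb R/\mathbb Z$ (see \cite{TZ}).

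\begin{theorem}\label{main}
For every $k\ge2$ there is $D=D(k)$ such that the following holds for all primes $p$ and all $0<c\le1/2$. Let $V^*\subseteq G$ have density $\delta>0$ and satisfy $\|\id_{V^*}-\delta\|_{\U^k}\le\delta^D$. Let $V\subseteq V^*$ contain at least $c\,\delta^{2^{k+1}-1}|G|^{k+2}$ cubes of dimension $k+1$. Then there is a set $Q$ with
\[|Q|\le\kappa^{-1}\delta|G|\qquad\text{and}\qquad|Q\cap V|\ge\kappa\delta|G|,\]
where
\begin{itemize}
\item[\textbf{(i)}] if $k=2$, then $Q$ is a quadratic variety and $\kappa=c^{O_p(1)}$;
\item[\textbf{(ii)}] if $p\ge k+2$, then $Q$ is a variety of degree $k$ and $\kappa=\exp(-\log^{O_{p,k}(1)}(2c^{-1}))$;
\item[\textbf{(iii)}] in general, $Q$ is a non-classical variety of degree $k$ and $\kappa>0$ depends only on $c,p,k$.
\end{itemize}
\end{theorem}

Theorem~\ref{mainquad} is case \textbf{(i)} with $V=V^*$. Higher-order analogues of Theorem~\ref{pfr} were asked for in \cite{M23}, and we know of no earlier result for $k\ge3$. We do not obtain polynomial bounds for $k\ge3$. However, the proof loses only polynomial factors outside the inverse theorems, so for $p>k$ such bounds would follow from polynomial inverse theorems for $\U^5,\dots,\U^{k+2}$. We also leave open the best value of $D$.

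\subsection{Proof overview}

Suppose that $V=\{q=0\}$, and let $\beta(\bt)=\Delta_\bt q$ be the $k$-linear map associated with $q$. The sides $\bt$ of a $k$-cube in $V$ satisfy $\beta(\bt)=0$. Popular sides therefore reveal the subspaces $W_\bb=\ker\beta(\bb,\cdot)$ for $\bb\in G^{k-1}$. As in \cite{M23}, we recover first these subspaces, then $\beta$, and finally $q$.

In \textbf{Step 1} (Theorem~\ref{step1}) we construct the subspaces and show that, on many products of cubes, the sums of the $W_\bb^\perp$ have the predicted dimensions. Three ideas here come from \cite{M23}: the count of $4$-cycles of popular differences, the use of the symmetry between the sides of a cube, and the comparison of two independent extensions of a configuration. We avoid Bogolyubov's lemma by working with cosets that capture a dense part of the popular differences.

In \textbf{Step 2} (Theorem~\ref{step2}) we choose coordinates on the spaces $W_\bb^\perp$ consistently. For $k=2$ this was done in \cite{M23} by a random choice. We use instead the projective fact that pairwise coplanar lines are concurrent unless they lie in one plane, which allows an induction on the number of directions. The coordinates form an approximate polynomial, and this yields $\beta$.

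In \textbf{Step 3} (Theorem~\ref{step3}) we integrate $\beta$ one degree at a time. We pass from $V$ to a dense set by means of a dual function, in the spirit of the densification of Conlon, Fox and Zhao \cite{CFZ}. We never regularize $\beta$ or $q$. The size of $Q$ is bounded at the end by a second moment argument, and this is why $D$ does not depend on $c$.

\subsection{Polynomial losses are necessary}\label{examples}

Let $G=\F_p^n$ with $n\to\infty$, and let $R$ contain each point independently with probability $\theta$. A quadratic variety is determined by a space of quadratic polynomials, so there are at most $p^{O(n^4)}$ of them. By Hoeffding's inequality, with high probability $|R\cap Q|\le\theta|Q|+o(|G|)$ holds for all of them at once.

First let $V=R\cap Q_0$, where $Q_0$ is defined by $r$ quadratic forms whose non-trivial combinations have rank tending to infinity. Then $\delta=\theta p^{-r}+o(1)$, $\varepsilon=o(1)$, and cubes have density $\theta^8p^{-7r}+o(1)$. We may thus take $c=\theta-o(1)$, while $|Q\cap V|\le(\theta+o(1))\max(|Q|,|V|)$ for every $Q$. So a polynomial loss in $c$ is unavoidable.

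Next let $\eta$ be a small power of $p^{-1}$, let $\theta=\eta^4$, and let $V=R\cup W$ for a subspace $W$ of density $\eta^7$. Then $\delta=\eta^4+\eta^7-\eta^{11}+o(1)$. The cubes in $W$ alone have density $\eta^{28}\ge\delta^7/2$. Also $\|\id_V-\delta\|_{\U^2}\le\|\id_W\|_{\U^2}+o(1)\le\delta^{21/16}$. Yet $|Q\cap V|\le3\eta^3\max(|Q|,|V|)$ for every $Q$. So Theorem~\ref{mainquad} is false for $D=21/16$.

\section{Preliminaries}

\noindent\textbf{Notation.} Fix $p$ and $k$, and put $m=k-1$. Variables in averages and probabilities are uniform and independent unless we say otherwise. For $\omega\in\{0,1\}^j$ let $\sgn\omega=(-1)^{j-|\omega|}$. A map \emph{respects} a cube if the cube lies in its domain and the alternating sum of its values vanishes. A \emph{box with sides $\bt$} in $G^j$ is a tuple $(\by+\omega\bt)_{\omega\in\{0,1\}^j}$, where $\omega\bt=(\omega_1t_1,\dots,\omega_jt_j)$.

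\emph{Multilinear} means additive in each variable. If $q$ has degree at most $j$, then $\nabla^jq(\bt)=\Delta_\bt q(x)$ is independent of $x$, symmetric and multilinear. A function on $G$ is \emph{positive definite} if its Fourier coefficients are non-negative. Products of such functions are positive definite, and the average of such a function over a subspace is at least its average over any coset of that subspace.

We prove the three cases of Theorem~\ref{main} together. Let $\A=\F_p$ in cases \textbf{(i)} and \textbf{(ii)}, and $\A=\mathbb Z/p^k\mathbb Z$ in case \textbf{(iii)}. The letter $H$ denotes a group $\A^n$. Its characters are $h\mapsto\chi(\lambda\cdot h)$ for $\lambda\in H$, where $\chi(a)=\exp(2\pi ia/|\A|)$.

A quantity is \emph{large} if it has a lower bound of the form given for $\kappa$ in the case at hand. We write $X\gtrsim Y$ if $X$ is at least a large multiple of $Y$, and $\Ot$ for a number $t$ such that $p^{-|t|}$ is large. Implicit constants may depend on $p$ and $k$, but never on $D$. Exponents of $\delta$ depend only on $k$.

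\medskip
We shall use the following inverse theorems.

\begin{theorem}\label{inverse}
Let $\Gamma$ be a finite abelian group, and let $\Phi\colon\Gamma\to\mathbb C$ satisfy $|\Phi|\le1$ and $\|\Phi\|_{\U^{s+1}}\ge\alpha>0$. Then there is a polynomial $P\colon\Gamma\to\mathbb R/\mathbb Z$ of degree at most $s$ with $|\E\Phi e^{-2\pi iP}|\ge\alpha'$, where
\begin{itemize}
\item[\textbf{(i)}] $\alpha'=(\alpha/2)^{O_p(1)}$ if $\Gamma$ is an $\F_p$-space and $s=2$ \cite{GGMT1,GGMT2} or $s=3$ \cite{GP};
\item[\textbf{(ii)}] $\alpha'=\exp(-\log^{O_{p,s}(1)}(4\alpha^{-1}))$ if $\Gamma$ is an $\F_p$-space and $p\ge s+1$ \cite{M26};
\item[\textbf{(iii)}] in general, $\alpha'>0$ depends only on $\alpha$, $s$ and the exponent of $\Gamma$ \cite{JST}.
\end{itemize}
\end{theorem}

They enter only through the next result, which is proved in Section~\ref{apsection}. In high characteristic, and with weaker bounds, it is due to Gowers and Mili\'cevi\'c \cite{GM}.

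\begin{theorem}\label{ap}
Let $0\le j\le k$ and $B\subseteq G$. If $F\colon B\to H$ respects a large proportion of all $(j+1)$-cubes in $G$, then $F$ agrees with a polynomial $G\to H$ of degree at most $j$ on a set of large density.
\end{theorem}

We also need three consequences of the Cauchy--Schwarz inequality. The first is standard: apply that inequality once in each variable and use the monotonicity of the uniformity norms.

\begin{lemma}\label{gvn}
Let $1\le j\le k$, and let $u_1,\dots,u_j\colon G^j\to\mathbb C$ be such that $u_i$ does not depend on $y_i$. Then $|\E_\by g(y_1+\dots+y_j)\prod_iu_i(\by)|\le\|g\|_{\U^k}\prod_i\|u_i\|_\infty$ for every $g\colon G\to\mathbb C$.
\end{lemma}

For a weight $w\colon G\to[0,\infty)$, an $H$-valued map $F$ on its support, and a multilinear $\beta\colon G^j\to H$, define
\[N_\beta(w,F)=\E_{x,\bt}\partial_\bt w(x)\,\id\big(\Delta_\bt F(x)=\beta(\bt)\big).\]
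When $j=0$, the map $\beta$ is a constant and $N_\beta(w,F)=\E w\,\id(F=\beta)$.

\begin{lemma}\label{gcs}
For weights $w_\omega$ and maps $F_\omega$ indexed by $\omega\in\{0,1\}^j$,
\[\E_{x,\bt}\prod_\omega w_\omega(x+\omega\cdot\bt)\;\id\Big(\sum_\omega\sgn(\omega)F_\omega(x+\omega\cdot\bt)=\beta(\bt)\Big)\le\prod_\omega N_\beta(w_\omega,F_\omega)^{2^{-j}}.\]
\end{lemma}

\begin{proof}
We may assume $j\ge1$. Substitute $x=\sum_iy_i^0$ and $t_i=y_i^1-y_i^0$, so that $\beta(\bt)=\sum_\omega\sgn(\omega)\beta(y_1^{\omega_1},\dots,y_j^{\omega_j})$. After expanding the indicator in characters, the left side is the average over $\lambda\in H$ of the box inner product of the functions
\[g_{\omega,\lambda}(\by)=w_\omega\Big(\sum_i y_i\Big)\,\chi\Big(\lambda\cdot\Big(F_\omega\Big(\sum_i y_i\Big)-\beta(\by)\Big)\Big).\]
The same computation gives $\E_\lambda\|g_{\omega,\lambda}\|_\square^{2^j}=N_\beta(w_\omega,F_\omega)$. Now apply the Gowers--Cauchy--Schwarz inequality for box norms, and H\"older's inequality in $\lambda$.
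\end{proof}

The second part of the next lemma is a weak form of an inequality of Lovett \cite{Lov19}.

\begin{lemma}\label{boxes}
Let $\beta$ be a multilinear map on $G^j$ and let $T\subseteq G^j$ have density $\tau$. Conditioned on $\beta(\bt)=0$, a random box with sides $\bt$ lies in $T$ with probability at least $\tau^{2^j}$. In particular, if $\beta'$ is also multilinear, then $\PP(\beta=0,\ \beta'=0)\ge\PP(\beta=0)\PP(\beta'=0)^{2^j}$.
\end{lemma}

\begin{proof}
Let $\pi_i$ be the conditional probability that the face of the box spanned at $\by$ by the first $i$ directions lies in $T$, so $\pi_0=\tau$. Given the other sides, $t_i$ is uniform on a subspace. Cauchy--Schwarz over the cosets of this subspace, and then over the other sides, gives $\pi_i\ge\pi_{i-1}^2$. For the last claim take $T=\{\beta'=0\}$, and note that the sides of a box in $T$ belong to $T$.
\end{proof}

\section{From approximate varieties to linear systems of subspaces}

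Until the end of Section~\ref{finalsection}, the sets $V\subseteq V^*$ are as in Theorem~\ref{main}. Put
\[\nu=\delta^{-1}\id_{V^*},\qquad f=\delta^{-1}\id_V,\qquad d=\log_p\delta^{-1},\qquad z(\bt)=\E_x\partial_\bt f(x)\quad(\bt\in G^k).\]
The function $z$ is non-negative and symmetric. For $\bb\in G^m$, the function $z(\bb,\cdot)$ is the autocorrelation of $\partial_\bb f$, so it is positive definite. Our hypotheses say that $\|\nu-1\|_{\U^k}\le\delta^{D-1}$ and $\E z^2\ge c\delta^{-1}$.

If $\delta$ is large, then the density of $V$, which is at least $c\delta^{2^{k+1}-1}$, is large too, and we may take $Q=G$. \emph{We therefore assume that $\delta$ is smaller than each of the boundedly many large quantities that occur below.} A quantity is \emph{negligible} if it is at most $\delta^M$, where $M$ depends only on $k$ and $D$ and tends to infinity with $D$. The phrases \emph{almost all} and \emph{almost surely} allow an exceptional set of negligible measure. We choose $D=D(k)$ so that all negligible errors can be absorbed into terms that are $\gtrsim\delta^{O(1)}$.

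Let $s=k+3$ and $\Omega=\{0,1\}^s\subseteq\F_p^s$. Any three distinct points of $\Omega$ are affinely independent. A \emph{parallelogram} consists of four distinct points of $\Omega$ with $\omega_1-\omega_2-\omega_3+\omega_4=0$. An \emph{axis parallelogram} in $\Omega^l$ is a product, in any order, of one parallelogram and $l-1$ singletons.

\begin{defin}\label{system}
A family $(E_\bo)_{\bo\in\Omega^l}$ of subspaces of a vector space is a \emph{linear system} if
\begin{itemize}
\item[\textbf{(a)}] $\dim E_\bo\le d+\Ot$ for every $\bo$;
\item[\textbf{(b)}] $\dim\sum_{\bo\in I}E_\bo\ge|I|d-\Ot$ whenever $I$ is a product of affinely independent subsets of $\Omega$;
\item[\textbf{(c)}] $\dim\sum_{\bo\in P}E_\bo\le3d+\Ot$ for every axis parallelogram $P$.
\end{itemize}
\end{defin}

We say that a subspace $W\le G$ is \emph{adapted} to $\bb\in G^m$ if $|W|\gtrsim\delta|G|$ and $\E_{h\in W}z(\bb,h)\gtrsim\delta^{-1}$, with the implicit bounds that come from $k$ applications of Lemma~\ref{fibres} below. Let $\gamma_1,\dots,\gamma_m\colon\Omega\to G$ be independent random $s$-cubes, and let $\gamma=\gamma_1\times\dots\times\gamma_m\colon\Omega^m\to G^m$. The values of $\gamma_i$ on an affinely independent set are independent and uniform. The goal of this section is the following result.

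\begin{theorem}[\textbf{Step 1}]\label{step1}
There are a set $A\subseteq G^m$ and subspaces $W_\bb$ adapted to the points $\bb\in A$ with the following property. With large probability, $\gamma(\Omega^m)\subseteq A$ and the spaces $U_{\gamma(\bo)}$ form a linear system, where $U_\bb=W_\bb^\perp$.
\end{theorem}

\subsection{Elementary estimates}

A linear form $\ell$ in several variables is \emph{separated} from a family of forms if there are coefficient vectors $v_1,\dots,v_k$ such that $\ell(v_i)=1$ for all $i$ and each form of the family vanishes at some $v_i$. Consider an average of a product of boundedly many values of $\nu$. Shifting the variables by $\sum_iv_iy_i$ and applying Lemma~\ref{gvn}, we see that a factor whose argument is separated from all the others may be deleted at negligible cost. Call a family of forms \emph{generic} if all the factors can be deleted one at a time in this way. The average is then $1$, up to a negligible error.

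A \emph{grid} of dimension $j$ consists of the forms $y_1^{\omega_1}+\dots+y_j^{\omega_j}$, where each index runs over a bounded set. In a grid of dimension $k+1$, a point is separated from all points outside any given axis-parallel line through it. Indeed, take the $v_i$ to be the coordinate vectors of its variables in the other $k$ directions. In particular, subsets of grids of dimension at most $k$ are generic.

\begin{lemma}\label{estimates}
The following hold.
\begin{itemize}
\item[\textbf{(i)}] The product of $f$ over a subset of a grid of dimension at most $k$ has average at most $2$.
\item[\textbf{(ii)}] For $1\le j\le k$ and almost all $x$, we have $\E_{\bt\in G^j}\prod_{\omega\ne0}f(x+\omega\cdot\bt)\le2$.
\item[\textbf{(iii)}] For $r\in\{1,3\}$ and almost all $(\bb,h_1,\dots,h_r)\in G^m\times G^r$, we have
\[\E_y\partial_\bb f(y)\prod_{l=1}^r\partial_\bb f(y+h_l)\le2\delta^{-r}.\]
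\item[\textbf{(iv)}] Let $B_1,\dots,B_m$ be disjoint bounded families of independent uniform variables in $G$, and let $S\subseteq B_1\times\dots\times B_m$. Then almost surely $\E_h\prod_{\bb\in S}z(\bb,h)\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
We may replace $f$ by $\nu$, and then \textbf{(i)} is immediate. In the other parts, by Chebyshev's inequality, it suffices to check that the forms in the second moment are generic, since those in the first moment are a subfamily. In \textbf{(ii)} they lie in a grid of dimension $j$.

In \textbf{(iii)}, first bound the $r$ factors $\nu(y+h_l)$ by $\delta^{-1}$. The second moment of what remains involves the forms $y+h_l+\omega\cdot\bb$ and $y'+h_l+\omega\cdot\bb$, where $0\le l\le r$, $h_0=0$, and $\omega\ne0$ if $l\ge1$. They lie in a grid of dimension $m+2=k+1$. Delete those with $l\ge1$ in order of increasing $|\omega|$. Each is then alone on its line in any direction $i$ with $\omega_i=1$. The remaining points are alone on their lines in the direction of the index $l$.

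In \textbf{(iv)} the forms are $x_\bt+\omega\cdot\bt$, where $\bt\in S\times\{h,h'\}$ and each $\bt$ has its own variable $x_\bt$. Given such a form, let $v_i$ be the coordinate vector of $t_i$ if $\omega_i=1$, and that of $x_\bt$ minus that of $t_i$ if $\omega_i=0$. Another form $x_{\bt'}+\omega'\cdot\bt'$ vanishes at $v_i$ if $t_i'$ and $t_i$ are different variables, or if $\bt'=\bt$ and $\omega_i'\ne\omega_i$. So every form is separated from all the others.
\end{proof}

\subsection{Additive structure}

Let $Z_0=\{\bt\in G^k\colon c/(4\delta)\le z(\bt)\le2/\delta\}$. Since $\E z\le2$, the points with $z<c/(4\delta)$ contribute at most $c/(2\delta)$ to $\E z^2$. By Lemma~\ref{estimates}\textbf{(iii)} with $r=1$, those with $z>2/\delta$ contribute negligibly. Hence $Z_0$ has density at least $c\delta/16$.

The \emph{fibre} of a set $Z\subseteq G^k$ over $\bb\in G^m$ in direction $i$ is the set of $h$ whose insertion into $\bb$ at position $i$ gives a point of $Z$.

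\begin{lemma}\label{fibres}
Let $Z\subseteq Z_0$ have density $\gtrsim\delta$, and let $1\le i\le k$. Then there is $Z'\subseteq Z$ of density $\gtrsim\delta$ such that every non-empty fibre of $Z'$ in direction $i$, over a point $\bb$, lies in a coset of a subspace adapted to $\bb$.
\end{lemma}

\begin{proof}
By symmetry assume $i=k$. Discard the negligible set of $\bb$ for which $\E_hz(\bb,h)>2$, or for which the bound in Lemma~\ref{estimates}\textbf{(iii)} fails for a non-negligible set of triples. The remaining fibres have density at most $8\delta/c$, so a large proportion of all $\bb$ have a remaining fibre of density $\gtrsim\delta$.

Fix such a $\bb$, with fibre $P$, and put $g=\partial_\bb f$. Then $(\E g)^2\le2$ and
\[\E_{y,y'}g(y)g(y')\id_P(y'-y)=\E_hz(\bb,h)\id_P(h)\gtrsim1.\]
Two applications of Cauchy--Schwarz, with $g$ as the weight, give
\[\E_{h_1,h_2,h_3}\id\big(h_2,\,h_3,\,h_2-h_1,\,h_3-h_1\in P\big)\E_yg(y)g(y+h_1)g(y+h_2)g(y+h_3)\gtrsim1.\]
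The inner average is at most $2\delta^{-3}$ for almost all triples. So $P$ has $\gtrsim\delta^3|G|^3\gtrsim|P|^3$ additive quadruples. Theorem~\ref{pfr} gives a coset $t+W$ with $|W|\le|P|$ and $|P\cap(t+W)|\gtrsim|P|$. The average of $z(\bb,\cdot)$ over $t+W$ is $\gtrsim\delta^{-1}$, and by positive definiteness so is its average over $W$. Thus $W$ is adapted to $\bb$, and we take $P\cap(t+W)$ as the fibre of $Z'$.
\end{proof}

Adapted subspaces are nearly independent, however they are chosen.

\begin{lemma}\label{indep}
Let $S$ be as in Lemma~\ref{estimates}\textbf{(iv)}. Almost surely, every choice of subspaces $W_\bb$ adapted to the points $\bb\in S$ satisfies $|\bigcap_{\bb\in S}W_\bb|\lesssim\delta^{|S|}|G|$. Equivalently, $\dim\sum_{\bb\in S}W_\bb^\perp\ge|S|d-\Ot$.
\end{lemma}

\begin{proof}
Let $\bar z_\bb(h)=\E_{w\in W_\bb}z(\bb,h+w)$. Its Fourier coefficients lie between $0$ and those of $z(\bb,\cdot)$. Hence $\E_h\prod_\bb\bar z_\bb(h)\le\E_h\prod_\bb z(\bb,h)$, which is almost surely at most $2$. On the intersection of the $W_\bb$, the product $\prod_\bb\bar z_\bb$ is $\gtrsim\delta^{-|S|}$.
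\end{proof}

\subsection{Finding linear systems of subspaces}

\begin{proof}[Proof of Theorem~\ref{step1}]
Apply Lemma~\ref{fibres} in each direction in turn, starting from $Z_0$. We get a set $Z$ of density $\gtrsim\delta$ whose fibres in all directions lie in cosets of adapted subspaces. Let $A$ be the set of $\bb$ with a non-empty fibre in direction $k$, and let $W_\bb$ be the corresponding subspace. Property \textbf{(a)} holds because $W_\bb$ is adapted. Property \textbf{(b)} fails with negligible probability, by Lemma~\ref{indep}. It remains to arrange that $\gamma(\Omega^m)\subseteq A$ and that \textbf{(c)} holds.

For $0\le i\le m$ let $\Pi_i=\gamma_1(\Omega)\times\dots\times\gamma_i(\Omega)\times\{t_{i+1}\}\times\dots\times\{t_k\}$ and $r_i=(s+1)^i$. We claim that
\begin{equation}\label{count}
\PP(\Pi_i\subseteq Z)\gtrsim\delta^{r_i}.
\end{equation}
This holds for $i=0$. Suppose that it holds for $i$. Condition on all variables except $t_{i+1}$, let $X$ be the set of $t_{i+1}$ for which $\Pi_i\subseteq Z$, and let $\xi$ be its density. Restricting each of $\gamma_1,\dots,\gamma_i$ to an affine basis of $\Omega$, we see that $X$ lies in an intersection of $r_i$ fibres to which Lemma~\ref{indep} applies. So almost surely $X$ lies in a coset of density $\rho\lesssim\delta^{r_i}$. In that case, by monotonicity of the uniformity norms on the coset, a random $s$-cube of $G$ lies in $X$ with probability at least
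\[\rho^{s+1}(\xi/\rho)^{2^s}\gtrsim\delta^{r_{i+1}}(\xi/\delta^{r_i})^{2^s}.\]
Since $\E\xi\gtrsim\delta^{r_i}$, Jensen's inequality gives \eqref{count} for $i+1$.

Now take $i=m$ and write $r=r_m$. As before, $\E\xi\gtrsim\delta^r$ and almost surely $\xi\lesssim\delta^r$. So $\xi\gtrsim\delta^r$ with large probability. When this happens, $\gamma(\Omega^m)\subseteq A$, and $X$ lies in a coset of $\bigcap_\bo W_{\gamma(\bo)}$. Hence the space $\Sigma(\gamma)=\sum_\bo U_{\gamma(\bo)}$ has dimension at most $rd+\Ot$. Call $\gamma$ \emph{tight} if it has these two properties.

Fix an axis parallelogram $P$. Choose affine bases $I_1,\dots,I_m$ of $\Omega$ whose product contains three points of $P$. Obtain $\gamma'$ from $\gamma$ by keeping the values of the $\gamma_i$ at the coordinates of these three points, and resampling the values at all other points of the $I_i$. Then $\gamma$ and $\gamma'$ agree on $P$, and they are conditionally independent copies given the values that were kept. Their values on $I_1\times\dots\times I_m$ form a set $S$ as in Lemma~\ref{indep}, with $|S|=2r-3$. Outside a negligible event, if both are tight, we therefore have
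\[\dim\sum_{\bo\in P}U_{\gamma(\bo)}\le\dim\big(\Sigma(\gamma)\cap\Sigma(\gamma')\big)\le2rd-(2r-3)d+\Ot=3d+\Ot.\]
Let $\mathcal B$ be the set of tight $\gamma$ that violate this bound. By Cauchy--Schwarz, $\PP(\gamma\in\mathcal B)^2\le\PP(\gamma,\gamma'\in\mathcal B)$, which is negligible. There are boundedly many $P$, so \textbf{(c)} holds for all tight $\gamma$ outside a negligible event.
\end{proof}

\section{Structure of linear systems of subspaces}

In this section we turn the subspaces of Theorem~\ref{step1} into a multilinear map.

\begin{theorem}[\textbf{Step 2}]\label{step2}
There are a group $H=\A^n$ and a multilinear map $\beta\colon G^k\to H$ such that $\PP(\beta=0)\lesssim\delta$ and $\E z\,\id(\beta=0)\gtrsim1$.
\end{theorem}

\subsection{Sections}

Let $Y=Y_1\times\dots\times Y_l$, where $l\le m$ and each $Y_i$ is either $\Omega$ or a parallelogram. A \emph{section} of a family $(E_\bo)$ over $Y$ is a function $\sigma$ on $Y$ that satisfies $\sigma(\bo)\in E_\bo$ and is affine in each of its $l$ variables. Equivalently, its alternating sum over each axis parallelogram in $Y$ vanishes. On $\Omega$ it is enough to check the two-dimensional faces. We first show that a section is nearly determined by one value.

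\begin{lemma}\label{unique}
Suppose that $(E_\bo)$ has properties \textbf{(a)} and \textbf{(b)}, with any number in place of $d$. Then the sections over $Y$ that vanish at a given point form a space of dimension $\Ot$.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ vanishes at one vertex of an axis parallelogram. Up to signs, its other three values lie in the kernel of the summation map on the direct sum of three of the spaces. This kernel has dimension $\Ot$. So $\Ot$ linear conditions force $\sigma$ to vanish on the whole parallelogram. Boundedly many such steps reach every point of $Y$.
\end{proof}

\begin{proposition}\label{exist}
The sections of a linear system over $\Omega^l$ form a space of dimension at least $d-\Ot$.
\end{proposition}

\begin{proof}
We use induction on $l$, beginning with $l=1$. To an edge $\{\omega,\omega+e_j\}$ of $\Omega$ attach the space $E_\omega+E_{\omega+e_j}$. Let $X,X',X''$ be attached to distinct edges in direction $j$. Two such edges form a parallelogram, and three contain four affinely independent points. Up to errors $\Ot$, it follows that
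\[\dim X=2d,\qquad\dim(X+X')=3d,\qquad\dim(X+X'+X'')\ge4d.\]
Up to the same errors, $X\cap X'$ and $X\cap X''$ have dimension $d$, and both lie in $X\cap(X'+X'')$, which has dimension at most $d$. Thus they have a common subspace of codimension $\Ot$. Consequently, the intersection $J_j$ of all the spaces attached to edges in direction $j$ has dimension at least $d-\Ot$, and has codimension $\Ot$ in every $X\cap X'$. Moreover, for distinct $i,j\ne1$,
\[J_i\cap J_j\subseteq(E_0+E_{e_i})\cap(E_{e_1}+E_{e_1+e_j}),\]
which has dimension $\Ot$ by \textbf{(a)} and \textbf{(b)}.

Consider the functions $\sigma$ with $\sigma(\omega)\in E_\omega$ that have the same increment along all edges in direction $1$. Every element of $J_1$ occurs as this increment, so they form a space of dimension at least $d-\Ot$. Their alternating sums vanish on all two-dimensional faces that involve direction $1$. Thus the increment along an edge in a direction $j\ne1$ equals the increment along a parallel edge, and so lies in one of the spaces $X\cap X'$. After imposing $\Ot$ linear conditions, all increments in direction $j$ lie in $J_j$, for each $j\ne1$. The alternating sum over a face in directions $i,j\ne1$ then lies in $J_i\cap J_j$. A further $\Ot$ conditions make all these sums vanish, and $\sigma$ is then a section.

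Now let $l>1$. For $\bo'\in\Omega^{l-1}$, let $R_{\bo'}$ be the space of sections of $(E_{\omega,\bo'})_{\omega\in\Omega}$. These are subspaces of a common space of functions on $\Omega$, and a section of $(R_{\bo'})$ is the same thing as a section of $(E_\bo)$. So it suffices to show that $(R_{\bo'})$ is a linear system.

By the case $l=1$ and Lemma~\ref{unique}, evaluation at $0$ is a map $R_{\bo'}\to E_{0,\bo'}$ whose kernel and cokernel have dimension $\Ot$. This gives \textbf{(a)} and \textbf{(b)}. For \textbf{(c)}, let $P\subseteq\Omega^{l-1}$ be an axis parallelogram and put $E'_\omega=\sum_{\bo'\in P}E_{\omega,\bo'}$. By \textbf{(c)} and \textbf{(b)} for the original system, $(E'_\omega)$ satisfies \textbf{(a)} and \textbf{(b)} with $3d$ in place of $d$. The space $\sum_{\bo'\in P}R_{\bo'}$ consists of sections of $(E'_\omega)$. By Lemma~\ref{unique}, its dimension is at most $\dim E'_0+\Ot\le3d+\Ot$.
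\end{proof}

\subsection{Finding the multilinear map}

\begin{proof}[Proof of Theorem~\ref{step2}]
\textbf{An approximate polynomial.} Call $\gamma$ \emph{good} if it satisfies the conclusion of Theorem~\ref{step1}. Fix the values $a_i=\gamma_i(0)$ and $a_i+u_i=\gamma_i(e_1)$, for $i\le m$, so that $\gamma$ is still good with large conditional probability. Put $\Lambda=U_\ba$.

For $\bb\in G^m$, regard $\prod_i(a_i,a_i+u_i,b_i,b_i+u_i)$ as a family of points indexed by a product of parallelograms. If these points lie in $A$, let $\mathcal S(\bb)$ be the space of sections of the corresponding spaces $U$. Choose a linear map $\phi_\bb\colon\Lambda\to U_\bb$ with the following property: whenever $\lambda$ is the value at $\ba$ of a member of $\mathcal S(\bb)$, some member of $\mathcal S(\bb)$ takes the value $\lambda$ at $\ba$ and the value $\phi_\bb(\lambda)$ at $\bb$. To obtain such a map, lift a basis of the space of values at $\ba$, and extend arbitrarily to $\Lambda$.

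For $\theta\in\{0,1\}^{k+1}$ let $\bb_\theta=(\gamma_i(0,1,\theta))_{i\le m}$. Under the conditioning, $(\bb_\theta)$ is a uniformly random $(k+1)$-cube in $G^m$. Suppose that $\gamma$ is good, and let $\sigma$ be a section over $\Omega^m$. Its restriction to $\{0,e_1,(0,1,\theta),(1,1,\theta)\}^m$ belongs to $\mathcal S(\bb_\theta)$. Label its values by the corresponding points of $G^m$. Then $\sigma(\bb_\theta)-\phi_{\bb_\theta}(\sigma(\ba))$ is the value at $\bb_\theta$ of a member of $\mathcal S(\bb_\theta)$ that vanishes at $\ba$. By Lemma~\ref{unique} and Proposition~\ref{exist}, the sections with
\[\sigma(\bb_\theta)=\phi_{\bb_\theta}(\sigma(\ba))\quad\text{for all }\theta\]
therefore form a space of dimension at least $d-\Ot$. Using Lemma~\ref{unique} again, we draw two conclusions. First, each $\phi_{\bb_\theta}$ has rank at least $d-\Ot$. Second, the values $\sigma(\ba)$ form a subspace $\Lambda'$ of codimension $\Ot$ in $\Lambda$. For $\lambda\in\Lambda'$, the function $\theta\mapsto\phi_{\bb_\theta}(\lambda)$ is the diagonal of a function affine in each of $m$ variables, so it is a polynomial in $\theta$ of degree at most $m$.

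Let $A'$ be the set of $\bb$ for which $\phi_\bb$ is defined and satisfies this rank bound. Define $\psi\colon A'\times G\to\Lambda^*$ by $\psi(\bb,h)(\lambda)=\phi_\bb(\lambda)\cdot h$. It is linear in $h$ and vanishes for $h\in W_\bb$. If $\gamma$ is good and $(h_\theta)$ is a cube in $G$, then $\phi_{\bb_\theta}(\lambda)\cdot h_\theta$ has degree at most $k$ in $\theta$ for each $\lambda\in\Lambda'$. Hence $\sum_\theta\sgn(\theta)\psi(\bb_\theta,h_\theta)$ annihilates $\Lambda'$. This sum is a linear function of the cube $(h_\theta)$ with values in a space of dimension $\Ot$, so it vanishes with large probability. Thus $\psi$ respects a large proportion of the $(k+1)$-cubes in $G^k$.

Embed $\Lambda^*\cong\F_p^n$ in $H=\A^n$. Theorem~\ref{ap}, applied to the space $G^k$, gives a polynomial $\Psi\colon G^k\to H$ of degree at most $k$ that agrees with $\psi$ on a set $T\subseteq A'\times G$ of large density. Let $\beta(\bt)$ be the alternating sum of $\Psi$ over a box with sides $\bt$. It does not depend on the position of the box, and it is multilinear.

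\medskip\noindent\textbf{The zero set is small.} If a box with base point $(\bb,h)$ and sides $\bt=(\bt',t_k)$ lies in $T$, then
\[\beta(\bt)=\sum_{\omega\in\{0,1\}^m}\sgn(\omega)\,\psi(\bb+\omega\bt',t_k).\]
As a function of $t_k$, the right side is the transpose of $\sum_\omega\sgn(\omega)\phi_{\bb+\omega\bt'}$. By Lemma~\ref{indep}, outside a negligible set of $(\bb,\bt')$, the summation map on $\bigoplus_\omega U_{\bb+\omega\bt'}$ has kernel of dimension $\Ot$. The above sum of maps then has rank at least $d-\Ot$. So the probability that a random box lies in $T$ and has $\beta(\bt)=0$ is $\lesssim\delta$. By Lemma~\ref{boxes}, this probability is also $\gtrsim\PP(\beta=0)$.

\medskip\noindent\textbf{The zero set contains many popular sides.} For $\bb\in A'$, the function $z(\bb,\cdot)\id_{W_\bb}$ is positive definite and has large mean. Keeping only the zero frequency, and then using Cauchy--Schwarz in $\bb$, we get
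\[\E_{\bb,h_0,h}z(\bb,h)\,\id_{W_\bb}(h)\,\id_T(\bb,h_0)\,\id_T(\bb,h_0+h)\gtrsim1.\]
Every contributing triple satisfies $\Psi(\bb,h_0+h)-\Psi(\bb,h_0)=\psi(\bb,h)=0$. So for some $h_0$, the set $S=\{(\bb,h)\colon\Psi(\bb,h_0+h)=\Psi(\bb,h_0)\}$ has $\E z\id_S\gtrsim1$. Note that the sides of any box in $S$ satisfy $\beta(\bt)=0$.

Write $\by^\omega=(y_1^{\omega_1},\dots,y_k^{\omega_k})$ and $f_\omega=f(\sum_iy_i^{\omega_i})$, and let $\by^0,\by^1,\by^2$ correspond to the constant indices. For $0\le i\le k$ put
\[I_i=\E\prod_{\omega\in\{0,1,2\}^i\times\{0,1\}^{k-i}}f_\omega\prod_{\omega\in\{1,2\}^i\times\{1\}^{k-i}}\id_S(\by^\omega-\by^0).\]
Then $I_0=\E z\id_S$. The factors of $I_{i-1}$ that do not involve $y_i^1$ are values of $f$ on a grid, so their product has mean at most $2$. Duplicating $y_i^1$ by Cauchy--Schwarz gives $I_{i-1}^2\le2I_i$. Hence $I_k\gtrsim1$.

Every term contributing to $I_k$ has $\beta(\by^2-\by^1)=0$. Put $w=\prod_{\omega\in\{1,2\}^k}f_\omega$, and let $X$ be the average over $\by^0$ of the product of the other factors $f_\omega$. Then
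\[1\lesssim I_k^2\le\big(\E w\,\id(\beta(\by^2-\by^1)=0)\big)\big(\E wX^2\big)\le2\E z\,\id(\beta=0),\]
where $\E wX^2\le2$ by Lemma~\ref{estimates}\textbf{(i)}.
\end{proof}

\section{Structure of approximate varieties}\label{finalsection}

It remains to pass from $\beta$ to a variety.

\begin{theorem}[\textbf{Step 3}]\label{step3}
Let $\beta\colon G^k\to H$ be as in Theorem~\ref{step2}. Then there is a polynomial $q\colon G\to H$ of degree at most $k$ whose zero set $Q$ satisfies $|Q\cap V|\gtrsim\delta|G|$ and $|Q|\lesssim\delta|G|$.
\end{theorem}

The polynomial is built by repeated use of the next proposition.

\begin{proposition}\label{integrate}
Let $1\le j\le k$. Suppose that $N_\beta(f,R)\gtrsim1$ for a map $R\colon G\to H$ and a multilinear map $\beta\colon G^j\to H$. Then there are a polynomial $q\colon G\to H$ of degree at most $j$ and a multilinear map $\beta'\colon G^{j-1}\to H$ such that
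\[\PP(\nabla^jq=\beta)\gtrsim1\qquad\text{and}\qquad N_{\beta'}(f,R-q)\gtrsim1.\]
\end{proposition}

\begin{proof}
Each $j$-cube whose vertices other than $x$ lie in $V$ predicts a value at $x$. We record these predictions by
\[\mu_x(h)=\E_\bt\prod_{\omega\ne0}f(x+\omega\cdot\bt)\;\id\Big((-1)^jh+\sum_{\omega\ne0}\sgn(\omega)R(x+\omega\cdot\bt)=\beta(\bt)\Big).\]
The hypothesis says that $\E_xf(x)\mu_x(R(x))\gtrsim1$. By Cauchy--Schwarz, $\E_x\nu(x)\sum_h\mu_x(h)^2\gtrsim1$.

We claim that $\nu$ may be deleted from this average. Expand the square using sides $\bt$ and $\bt+\bs$, and detect equality of the two predictions by characters. Then $\E_x(\nu(x)-1)\sum_h\mu_x(h)^2$ is an average, over $\bs$ and $\lambda$, of expressions
\[\E_{x,\bt}(\nu(x)-1)\prod_{\omega\ne0}g_\omega(x+\omega\cdot\bt)\;\chi\big(\lambda\cdot(\beta(\bt+\bs)-\beta(\bt))\big)\]
with $|g_\omega|\le\delta^{-2}$. Substitute $x=\sum_iy_i$ and $t_i=y_i'-y_i$, and fix the $y_i'$. The factor $g_\omega$ is independent of $y_i$ whenever $\omega_i=1$. By multilinearity, $\beta(\bt+\bs)-\beta(\bt)$ is a sum of terms, each independent of some $y_i$. So the expression is negligible by Lemma~\ref{gvn}, which proves the claim.

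Thus $\E_x\sum_h\mu_x(h)^2\gtrsim1$. By Lemma~\ref{estimates}\textbf{(ii)}, $\sum_h\mu_x(h)\le2$ for almost all $x$. Hence there are a set $B$ of large density and a map $F\colon B\to H$ with $\mu_x(F(x))\gtrsim1$ for all $x\in B$.

Let $B'\subseteq B$ have large density. Apply Lemma~\ref{gcs} with $(\id_{B'},F)$ at the vertex $0$ and $(f,R)$ at the other vertices. Since $N_\beta(f,R)\le2$, we obtain
\begin{equation}\label{dense}
N_\beta(\id_{B'},F)\gtrsim1.
\end{equation}
Taking $B'=B$ and duplicating $x$ by Cauchy--Schwarz, we see that $F$ respects a large proportion of all $(j+1)$-cubes. By Theorem~\ref{ap}, $F$ agrees with a polynomial $q$ of degree at most $j$ on a set $B'$ of large density. For this set, \eqref{dense} gives $\PP(\nabla^jq=\beta)\gtrsim1$.

We also have $\E_x\mu_x(q(x))\gtrsim1$. Subtracting the identity $\Delta_\bt q(x)=\nabla^jq(\bt)$ from the condition in $\mu_x$, and writing $R'=R-q$, we get
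\[\E_{x,\bt}\prod_{\omega\ne0}f(x+\omega\cdot\bt)\;\id\Big(\sum_{\omega\ne0}\sgn(\omega)R'(x+\omega\cdot\bt)=(\beta-\nabla^jq)(\bt)\Big)\gtrsim1.\]
Fix $t_j=t$ and put $\beta_t=(\beta-\nabla^jq)(\cdot,t)$. The remaining average has the form in Lemma~\ref{gcs}, in dimension $j-1$. It has $(f(\cdot+t),R'(\cdot+t))$ at the vertex $0$ and $(\partial_tf,\Delta_tR')$ at the other vertices. So it is at most
\[N_{\beta_t}(f,R')^{2^{1-j}}M(t)^{1-2^{1-j}},\qquad\text{where }M(t)=\E_{x\in G,\ \bt'\in G^{j-1}}\partial_{\bt'}\partial_tf(x).\]
Since $\E_tM(t)\le2$, H\"older's inequality gives $\E_tN_{\beta_t}(f,R')\gtrsim1$. Take $\beta'=\beta_t$ for a suitable $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{step3}]
\textbf{Finding the variety.} We have $N_\beta(f,0)=\E z\,\id(\beta=0)\gtrsim1$. Apply Proposition~\ref{integrate} for $j=k,\dots,1$ in turn, starting from $R=0$. This gives polynomials $q_j$ of degree at most $j$ and a constant $\beta_0$ such that $q=q_k+\dots+q_1+\beta_0$ satisfies $\E f\,\id(q=0)\gtrsim1$. In other words, $|Q\cap V|\gtrsim\delta|G|$. Also $\nabla^kq=\nabla^kq_k$ agrees with $\beta$ with large probability. Lemma~\ref{boxes} now gives
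\[\PP(\nabla^kq=0)\lesssim\PP(\nabla^kq=0,\ \nabla^kq-\beta=0)\le\PP(\beta=0)\lesssim\delta.\]

\medskip\noindent\textbf{Bounding its size.} For $\lambda\in H$ put $g_\lambda=\chi(\lambda\cdot q)$ and
\[\rho(\lambda)=\|g_\lambda\|_{\U^k}^{2^k}=\PP_{\bb\in G^m}\big(\lambda\cdot\nabla^kq(\bb,\cdot)\equiv0\big).\]
Then $\E_\lambda\rho(\lambda)=\PP(\nabla^kq=0)\lesssim\delta$ and $|\E g_\lambda|\le\rho(\lambda)^{2^{-k}}$. As $q$ has degree at most $k$, the Gowers inner product of $\nu-1$ with $2^k-1$ copies of $g_\lambda$ has modulus $\rho(\lambda)|\E(\nu-1)g_\lambda|$. Hence
\begin{equation}\label{lowrank}
\rho(\lambda)\,|\E(\nu-1)g_\lambda|\le\|\nu-1\|_{\U^k}.
\end{equation}

Let $J=\{\lambda\colon\rho(\lambda)\ge\delta^{2^k}\}$, which contains $0$. For $\lambda,\lambda'\in J$, Lemma~\ref{boxes} applied to two multilinear maps on $G^m$ gives $\rho(\lambda-\lambda')\ge\delta^{O(1)}$. So $\E(\nu-1)g_{\lambda-\lambda'}$ is negligible, by \eqref{lowrank}. Every $g_\lambda$ equals $1$ on $Q$. Therefore, up to a negligible error,
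\[1\lesssim\E\nu\id_Q\le\E_x\nu(x)\Big|\E_{\lambda\in J}g_\lambda(x)\Big|^2\le\E_{\lambda,\lambda'\in J}\rho(\lambda-\lambda')^{2^{-k}}\le\Big(\frac{|H|}{|J|}\E_{\lambda\in H}\rho(\lambda)\Big)^{2^{-k}}.\]
Thus $|J|\lesssim\delta|H|$. Finally, $|\E g_\lambda|\le\delta$ for $\lambda\notin J$, so
\[\frac{|Q|}{|G|}=\E_{\lambda\in H}\E_xg_\lambda(x)\le\frac{|J|}{|H|}+\delta\lesssim\delta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorems~\ref{step2} and~\ref{step3}. If $\A=\F_p$, then $Q$ is a variety of degree $k$. Otherwise, embedding $\A$ in $\mathbb R/\mathbb Z$ shows that $Q$ is a non-classical variety of degree $k$.
\end{proof}

\section{Approximate polynomials}\label{apsection}

Here we prove Theorem~\ref{ap}, using nothing from the last three sections. The idea is to apply an inverse theorem to $\chi(\lambda\cdot F(x))$, viewed as a function of both variables. For $j=1$ it goes back to Lovett \cite{Lov12} and Green and Tao \cite{GT10}, and Kazhdan and Ziegler \cite{KZ} used the $\U^4$ norm in a related way.

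When $p=2$ we need one more result. If a trilinear form $T$ on a product of three $\F_2$-spaces has $\E(-1)^T\ge\alpha$, then it vanishes on a product of subspaces of codimension $O(\log(2/\alpha))$. This is the linear bound for slice rank in terms of analytic rank. See \cite{AKZ,CM}, or \cite[Theorem 1.1]{CY} for all orders and all finite fields.

\begin{proof}[Proof of Theorem~\ref{ap}]
We use induction on $j$. For $j=0$, the most popular value of $F$ is taken on a set of large density. Let $j\ge1$.

\medskip\noindent\textbf{A large uniformity norm.} Let $B_1$ be the set of $x$ at which a large proportion of the $(j+1)$-cubes based at $x$ are respected. With a suitable threshold, $B_1$ has large density. By Lemma~\ref{gcs} with $\beta=0$, the restriction of $F$ to any subset of $B_1$ of large density respects a large proportion of all $(j+1)$-cubes. Replace $B$ by $B_1$.

For a large proportion of $a\in G$, the map $\Delta_aF$ respects a large proportion of all $j$-cubes. By induction, it agrees with a polynomial of degree at most $j-1$ on a set $B_a\subseteq B\cap(B-a)$ of large density. With large probability, a random $(j+1)$-cube $C$ lies in $B_a$ and is respected by $F$. In that case $F$ respects every facet of the $(j+2)$-cube formed by $C$ and $C+a$.

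Define $\Phi(x,\lambda)=\id_B(x)\chi(\lambda\cdot F(x))$ on $G\times H$. Averaging first over the cube in $H$, we find that $\|\Phi\|_{\U^{j+2}}^{2^{j+2}}$ is the probability that $F$ respects all facets of a random $(j+2)$-cube in $G$. So this norm is large. Theorem~\ref{inverse} gives a polynomial $P\colon G\times H\to\mathbb R/\mathbb Z$ of degree at most $j+1$ with $|\E\Phi e^{-2\pi iP}|\gtrsim1$.

\medskip\noindent\textbf{A symmetric multilinear map.} Regard $G$ and $H$ as subgroups of $G\times H$. Define a symmetric multilinear map $\beta\colon G^j\to H$ by
\[\chi(\mu\cdot\beta(\bt))=\exp\big(2\pi i\,\nabla^{j+1}P(t_1,\dots,t_j,\mu)\big)\qquad(\mu\in H).\]
Apply Cauchy--Schwarz to $\E\Phi e^{-2\pi iP}$, once along $H$ and $j$ times along $G$. This gives
\begin{equation}\label{symm}
1\lesssim\E_{x,\bt,\mu}\partial_\bt\id_B(x)\,\chi\big(\mu\cdot(\Delta_\bt F(x)-\beta(\bt))\big)=N_\beta(\id_B,F).
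\end{equation}
It now suffices to find a polynomial $q\colon G\to H$ of degree at most $j$ such that $F-q$ respects a large proportion of all $j$-cubes, since we may then apply the induction hypothesis to $F-q$. By \eqref{symm}, any $q$ with $\nabla^jq=\beta$ will do.

\medskip\noindent\textbf{Integration.} If $\A=\F_p$ and $p>j$, take $q(x)=\beta(x,\dots,x)/j!$.

Suppose that $\A=\mathbb Z/p^k\mathbb Z$, and let $e_1,\dots,e_n$ be the standard generators of $H$. The polynomial $P_i(x)=P(x,e_i)-P(x,0)$ has degree at most $j$. Multilinear maps on $G$ are annihilated by $p$, so multiplication by $p$ lowers the degree of a non-constant polynomial on $G$. Hence $p^jP_i$ is constant. We may therefore write $P_i-P_i(0)=q_i/p^k$ with $q_i\colon G\to\A$. Then $q=(q_1,\dots,q_n)$ satisfies $\nabla^jq=\beta$.

The remaining case is $\A=\F_2$ and $j=2$. Identify $\nabla^3P$ with an $\F_2$-valued trilinear form $T$. Since $\Delta_y\Delta_y=-2\Delta_y$ in characteristic $2$, we have $T(y,y,y')=T(y,y',y')$. Thus
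\[\mu\cdot\beta(t,t)=T(t,\mu,\mu)\qquad(t\in G,\ \mu\in H).\]
Applying Cauchy--Schwarz to $\E\Phi e^{-2\pi iP}$ twice along $H$ and once along $G$ gives
\[1\lesssim\E_{x,t}\partial_t\id_B(x)\E_{\mu,\mu'}(-1)^{T(t,\mu,\mu')}\le\E_{t,\mu,\mu'}(-1)^{T(t,\mu,\mu')},\]
because the inner average is non-negative. So $T$ vanishes on $G_1\times H_1\times H_1$ for some subspaces $G_1\le G$ and $H_1\le H$ of codimension $\Ot$. The linear map $t\mapsto\beta(t,t)$ sends $G_1$ into $H_1^\perp$. Its kernel $G'$ therefore has large density.

On $G'$ the map $\beta$ is alternating. In a basis $(e_i)$ of $G'$, define $q(x)=\sum_{i<l}x_ix_l\,\beta(e_i,e_l)$, and extend $q$ to a quadratic polynomial on $G$. Then $\nabla^2q=\beta$ on $G'\times G'$. The function
\[(t_1,t_2)\mapsto\E_x\partial_\bt\id_B(x)\,\id\big(\Delta_\bt F(x)=\beta(\bt)\big)\]
is positive definite in each variable, being an average of autocorrelations. Its average over $G'\times G'$ is thus at least its average over $G\times G$, which is large by \eqref{symm}. Hence $F-q$ respects a large proportion of all $2$-cubes, as required.
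\end{proof}

\end{document}
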